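# Exact Low Temperature Relations between the Quasiparticle Lifetime and the Conductivity Scattering Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low temperature limits of the quasiparticle inverse lifetime $\Gamma$ and of the two-fluid scattering rate $1/\tau_{\rm tf}$ in an s-wave superconductor. We use the full nonlinear Eliashberg equations, with no expansion in the coupling strength. For a Debye spectrum the two rates do not agree even qualitatively: $\Gamma$ vanishes while $1/\tau_{\rm tf}$ diverges exponentially. For an optic band lying between $\Delta$ and $2\Delta$ they become equal in the clean limit, whereas any amount of impurity scattering gives $1/\tau_{\rm tf}\simeq\pi T/\ln(T/\Gamma)$. We also find the exponential rate of the clean zero frequency conductivity for a general spectrum. For the optic band this conductivity diverges as $T\to0$.

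## I. INTRODUCTION

The quasiparticle lifetime is a single-particle property, but in superconductors it is often inferred from a response function. A common procedure divides the normal fluid density, obtained from the penetration depth, by the microwave conductivity (Bonn *et al.* 1992; Berlinsky *et al.* 1993; Torsello *et al.* 2019). We call the result the two-fluid rate, $1/\tau_{\rm tf}$, and write $\Gamma$ for the inelastic inverse lifetime at the gap edge.

Marsiglio and Carbotte (1997), hereafter MC, compared such rates by solving the Eliashberg equations numerically. They found close agreement for a clean Debye model and qualitative agreement otherwise. For an optic phonon spectrum their zero frequency conductivity was still rising at the lowest accessible temperature. They expected it eventually to turn over and vanish.

Several ingredients of this problem are known analytically. Kaplan *et al.* (1976) obtained the $T^{7/2}$ law for $\Gamma$. Fibich (1965) and Boyack *et al.* (2023) showed that phonon damping cuts off the logarithmic singularity of the dirty limit conductivity. Eliashberg *et al.* (1991) pointed out that thermal phonons give the penetration depth a power law temperature dependence. Drude-like formulas with a thermally averaged lifetime are familiar from d-wave theory (Hirschfeld *et al.* 1994).

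These calculations do not control the states which fill the gap at any nonzero temperature (Karakozov *et al.* 1975). Such states matter, because their occupation exceeds that of the gap edge by an exponentially large factor. Rigorous work on the nonlinear equations has concerned the imaginary axis (Rens 2026). To our knowledge, neither the limiting relation between the two rates nor the question raised by MC has been settled.

We settle both. Let $\Delta_T$ be the gap edge, $\Delta$ its zero temperature limit, and $\Omega_0$ the lowest phonon frequency. Two classes of spectra, modelled on those of MC, are treated in detail:

- *Acoustic:* $\alpha^2F(\nu)\simeq b\nu^p$ as $\nu\to0$, with $p\ge1$. The Debye model has $p=2$.
- *Optic:* $\Delta<\Omega_0<2\Delta$, and the support of $\alpha^2F$ avoids $[2\Delta,\Delta+\Omega_0]$.

As $T\to0$ we find:

| Spectrum | $\Gamma$ | $1/\tau_{\rm tf}$, clean | $1/\tau_{\rm tf}$, with impurities |
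|---|---|---|---|
| acoustic | $\propto T^{p+3/2}$ | $\propto T^{2p+3}e^{\Delta_T/T}$ | $\propto T^{p+2}e^{\Delta_T/T}/\ln(1/T)$ |
| optic | $e^{-(\Omega_0+o(1))/T}$ | $\simeq\Gamma$ | $\simeq\pi T/\ln(T/\Gamma)$ |

Section II bounds the subgap states and obtains the lifetime. Section III derives the two-fluid rate and then treats the conductivity for a general spectrum.

All interactions are taken to be momentum independent, so that current vertex corrections vanish, and the phonons are in equilibrium. We set $\mu^*=0$, and indicate at the end of Sec. III which results extend to $\mu^*\neq0$.

## II. QUASIPARTICLE LIFETIMES

We set $\hbar=k_B=1$ and fix a unit of energy. The notation $X\lesssim Y$ means $X\le CY$ for small $T$, with $C$ independent of temperature and frequency. We write $X\asymp Y$ if this holds both ways, and $X\simeq Y$ if $X/Y\to1$.

Write $A=\alpha^2F$. We assume that $A(\nu)/\nu$ has bounded variation and bounded support, which allows sharp cutoffs. The Bose and Fermi functions are $N$ and $f$, and

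$$S=\int_0^\infty A(\nu)N(\nu)\,d\nu,\qquad \lambda(z)=\int_0^\infty\frac{2\nu A(\nu)}{\nu^2-z^2}\,d\nu .$$

Note that $T\ln S\to-\Omega_0$.

It is convenient to combine the clean limit renormalized frequency $\tilde\omega$ and pairing function $\phi$ into

$$u=\tilde\omega-\phi,\qquad v=\tilde\omega+\phi,\qquad \varepsilon=\sqrt u\sqrt v,\qquad h=iu/\varepsilon. \tag{1}$$

On the real axis $v(\omega)=-u(-\omega)^*$. In the lower half-plane we put $h(z^*)=h(z)^*$. The Eliashberg equations (Marsiglio *et al.* 1988) then become one equation,

$$u(\omega)=\omega+\pi T\sum_m\lambda(\omega-i\omega_m)h(i\omega_m)+\pi\sum_\pm\int_0^\infty d\nu\,A(\nu)\,[N(\nu)+f(\nu\pm\omega)]\,h(\omega\pm\nu). \tag{2}$$

Born impurities with scattering rate $1/\tau$ leave $h$ unchanged and replace $\varepsilon$ by $\tilde\varepsilon=\varepsilon+i/2\tau$.

By a solution we mean a causal superconducting one. That is, $u(z)-z$ is bounded and analytic in the upper half-plane with non-negative imaginary part, and $\phi(i\omega_n)>0$. Existence is checked below.

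Let $y={\rm Im}\,u$, $Y(\omega)=y(\omega)+y(-\omega)$ and $\rho={\rm Im}\,h\ge0$. The density of states is $g(\omega)=[\rho(\omega)+\rho(-\omega)]/2$. The imaginary part of Eq. (2) is

$$y(\pm\omega)=\pi\int_0^\infty d\nu\,A(\nu)\Big\{[N(\nu)+f(\nu+\omega)]\,\rho\big(\pm(\omega+\nu)\big)+[N(\nu)+f(\nu-\omega)]\,\rho\big(\pm(\omega-\nu)\big)\Big\}. \tag{3}$$

For $\omega>0$ the first term describes phonon absorption. The second describes emission ($\nu<\omega$) and recombination ($\nu>\omega$).

Using $A\lesssim\nu$, $\nu N(\nu)\le(T+\nu)e^{-\nu/T}$, $f(x)\le e^{-x/T}$ and $\omega e^{-\omega/T}\le T$, we get two bounds for $\omega\ge0$:

$$Y(\omega)\lesssim\int_0^\infty d\omega'\,(T+|\omega-\omega'|)\min\{1,e^{(\omega-\omega')/T}\}\,g(\omega'), \tag{4}$$

$$e^{-\omega/T}Y(\omega)\lesssim\int_0^\infty d\nu\,A(\nu)N(\nu)\,\big[g(\nu-\omega)+e^{-\omega/T}g(\nu+\omega)\big]. \tag{5}$$

Let $\alpha,\beta\in[0,\pi]$ be the phases of $u$ and $v$. Equation (1) gives

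$$g=\frac{|u|+|v|}{2|\varepsilon|}\cos\frac{\alpha-\beta}2,\qquad g\,{\rm Im}\,\varepsilon=\frac{|u|+|v|}4\left[\frac{y(\omega)}{|u|}+\frac{y(-\omega)}{|v|}\right]. \tag{6}$$

If ${\rm Re}\,u<0<{\rm Re}\,v$, the cosine is at most $(\pi/4)(\sin\alpha+\sin\beta)$. If also $|u|\lesssim1$ and $|v|\asymp1$, then

$$g\lesssim|u|^{-3/2}\,Y. \tag{7}$$

We first need bounds which are uniform in temperature. The function $-1/v$ is the Cauchy transform of a probability measure. Kolmogorov's weak type inequality (Koosis 1998) therefore gives

$$\big|\{\omega:|v(\omega)|<t\}\big|\lesssim t, \tag{8}$$

and likewise for $u$. Here $|X|$ denotes the measure of a set $X$.

Put $M=\sup|u(\omega)-\omega|$, so that $|h|^2\le1+2M/|v|$. The sum in Eq. (2) is uniformly bounded, because $|h(i\omega_m)|=1$ and $|\lambda(z)|\lesssim\ln(2+1/|{\rm Im}\,z|)/(1+|z|^2)$. Equations (2) and (8) then give $M\lesssim1+\sqrt M$. Hence $M\lesssim1$, and

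$$\int_X(|h|+g)\,d\omega\lesssim|X|+|X|^{1/2}. \tag{9}$$

Equation (3) is a sum of convolutions of $\rho$ and $f\rho$ with functions of uniformly bounded variation. By Eq. (9), $y$ is uniformly Hölder continuous with exponent $1/2$. By Privalov's theorem on conjugate functions (Koosis 1998), so is $u$ on bounded sets.

On the positive Matsubara frequencies write $h=is_n-c_n$ and $u=R_nh$, with $s_n^2+c_n^2=1$. The equations are

$$Rs=\omega+\Lambda_-s,\qquad Rc=\Lambda_+c, \tag{10}$$

where $(\Lambda_\pm)_{nm}=\pi T[\lambda(i\omega_n-i\omega_m)\pm\lambda(i\omega_n+i\omega_m)]$. Both matrices are symmetric and have non-negative entries. The first equation gives $\omega_n\le R_ns_n\le[1+\lambda(0)]\omega_n$.

Since $\lambda(i\omega)\asymp(1+\omega^2)^{-1}$, the values $\phi(i\omega_n)$ with $\omega_n\le1$ are all comparable to a single number $\bar\phi$. The second equation gives $\bar\phi\gtrsim\bar\phi\ln[1/(T+\bar\phi)]$, and hence $\bar\phi\gtrsim1$. Inserting $c_n\lesssim(1+\omega_n)^{-1}$ in that equation and iterating twice, we obtain

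$$R_n\asymp1+\omega_n,\qquad s_n\asymp\frac{\omega_n}{1+\omega_n},\qquad c_n\asymp(1+\omega_n)^{-3}. \tag{11}$$

These estimates also give existence at low temperature. Iterate Eq. (2) from $h=-1$. The iterates are causal and obey the same bounds on $M$ and on the Hölder norm. The $c_n$ decrease monotonically because $\Lambda_\pm\ge0$, and the logarithmic inequality keeps them from tending to zero. A bounded analytic function is determined by its Matsubara values, so the iterates converge to a solution.

Next we take the limit $T\to0$. By equicontinuity, $u$ converges locally uniformly along a subsequence to a zero temperature solution $u_0$, with $u_0(0)<0$. Equation (9) justifies passing to the limit in the integrals.

Let $[0,\Delta)$ be the largest interval on which ${\rm Re}\,u_0<0<{\rm Re}\,v_0$. On compact subintervals, Eqs. (4) and (7) give $g_0(\omega)\le C\int_0^\omega g_0$. Gronwall's inequality then gives $g_0=Y_0=0$. Thus $u_0$ is real and increasing on $[-\Delta,\Delta]$, with $v_0(\Delta)>0$ and $u_0(\Delta)=0$.

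How close is the solution at temperature $T$ to $u_0$? Insert $h_0$ in the Matsubara sum at temperature $T$ and use its spectral representation. At $z=i\omega_n$ the result is

$$z+\pi T\sum_m\lambda(z-i\omega_m)h_0(i\omega_m)=(R_0+2\pi S)\,h_0(z)+r(z),$$

$$r(z)=\pi\int_0^\infty AN\,[h_0(z+\nu)+h_0(z-\nu)-2h_0(z)]\,d\nu-\int{\rm sgn}(x)f(|x|)\rho_0(x)\lambda(z-x)\,dx. \tag{12}$$

For $\nu\le\Delta/2$, analyticity across the gap makes the bracket $O(\nu^2/(1+\omega_n)^2)$. For larger $\nu$ it is $O(\min\{\omega_n^{-1/2},\omega_n^{-1}\})$. In the norm $\|x\|^2=2\pi T\sum_{\omega_n>0}|x_n|^2$, therefore,

$$\|r\|\lesssim\int_0^{\Delta/2}\nu^2AN\,d\nu+\sqrt{\ln(1/T)}\int_{\Delta/2}^\infty AN\,d\nu+\sqrt T\,e^{-\Delta/T}. \tag{13}$$

The pair $h'=h_0$, $R'=R_0+2\pi S$ thus solves Eq. (10) up to the error $r$. We compare it with the true solution by the method of Brezis and Oswald (1986). The argument is a quantitative form of the convexity in $c_n^2$ which Rens (2026) used to prove uniqueness.

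Divide the two equations (10) by $s$ and $c$, and subtract their primed versions. Multiply by $s^2-s'^2$ and $c^2-c'^2$ respectively, add, and sum over $n$. The terms containing $R-R'$ cancel. With $x=s$ or $c$ and $t=x/x'$, each matrix contributes

$$-\frac12\sum_{n,m}\Lambda_{nm}\,x'_nx'_m\,(t_n-t_m)^2\Big(1+\frac1{t_nt_m}\Big)\le0 .$$

Equation (11) holds for both solutions, so we are left with

$$\sum_n\omega_n\Big(\frac1{s_n}+\frac1{s'_n}\Big)(s_n-s'_n)^2\lesssim\sum_n|r_n|\,|\delta h_n|, \tag{14}$$

where $\delta h=h-h_0$. The part of $\|\delta h\|^2$ from $\omega_n\le L$ is therefore at most $C_L\|r\|\,\|\delta h\|$.

For larger frequencies we use $|Rh-R'h'|^2=(R-R')^2+RR'|\delta h|^2$. Together with Eq. (10), this gives

$$\|R-R'\|+\|\omega\,\delta h\|\lesssim\|\delta h\|+\|r\| .$$

The part of $\|\delta h\|$ from $\omega_n>L$ is thus at most $C(\|\delta h\|+\|r\|)/L$. Choosing $L$ large, we conclude that

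$$\|h-h_0\|+\|R-R_0-2\pi S\|\lesssim\|r\|. \tag{15}$$

In particular, $u_0$ does not depend on the subsequence.

We return to the real axis, and define

$$Z_*=1+\frac1\pi\int\frac{y_0(x)\,dx}{(x-\Delta)^2},\qquad\Delta_*=\frac{v_0(\Delta)}{2Z_*}. \tag{16}$$

The integral converges because Eqs. (4) and (9) give $y_0(x)\lesssim|x-\Delta|^{3/2}$. In BCS theory $Z_*=1$ and $\Delta_*=\Delta$.

Suppose that $E\to\Delta$ and that $y(x)\lesssim(T+|x-E|)^{3/2}$ for all $x$. Let $d\ge T$ tend to zero, and let $\bar y$ be the maximum of $y$ on $|x-E|\le2d$. Then, for $\omega$ and $\omega_1$ within $d$ of $E$,

$$u(\omega)-u(\omega_1)=[Z_*+o(1)](\omega-\omega_1)+O\big(\bar y\ln(1/\bar y)\big). \tag{17}$$

To see this, split the Kramers–Kronig integral for $u$ at $|x-E|=2d$. The outer part is real, and its derivative tends to $Z_*-1$ by dominated convergence. In the inner part, use Hölder continuity for $|x-\omega|<\bar y^2$ and $y\le\bar y$ elsewhere.

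At $T=0$, Eq. (17) gives $u_0\simeq Z_*(\omega-\Delta)$. Moreover, none of $u_0(\omega)$, $v_0(\omega)$ and $\rho_0(\pm\omega)$ vanishes for $\omega>\Delta$. For suppose that $\omega$ is the first point where one does. If $\omega\le\Delta+\Omega_0$, then $y_0=0$ on $[-\omega,\omega]$, so $u_0$ and $v_0$ are positive at $\omega$. Otherwise Eq. (3) gives $y_0(\pm\omega)>0$. Either case is a contradiction.

We can now bound the subgap states. Let $E_T$ be the first positive frequency at which ${\rm Re}\,u=-T$, so that $E_T\to\Delta$. Fix $\kappa\in(1/2,1)$, put $w(\omega)=e^{\kappa(\omega-E_T)/T}$, and let $q$ be the maximum of $Y/w$ on $[0,E_T]$.

On this interval Eq. (7) gives $g\lesssim T^{-3/2}qw$. In Eq. (4), the range $\omega'<E_T$ then contributes $\lesssim T^{1/2}qw(\omega)$. By Eq. (9), the range $\omega'>E_T$ contributes $\lesssim T^{3/2}w(\omega)$. Hence $q\lesssim T^{1/2}q+T^{3/2}$, and

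$$g(\omega)\lesssim T^{-3/2}Y(\omega)\lesssim e^{-\kappa(E_T-\omega)/T},\qquad0\le\omega\le E_T. \tag{18}$$

Inserting this in Eq. (4) gives $y(x)\lesssim(T+|x-E_T|)^{3/2}$ for all $x$, so Eq. (17) applies. Define the gap edge $\Delta_T$ as the first positive zero of ${\rm Re}\,u$. Then $\Delta_T-E_T\simeq T/Z_*$, and as $T\to0$ and $\omega\to\Delta$,

$$u(\omega)=Z_*(\omega-\Delta_T)+o(T+|\omega-\Delta_T|),\qquad v(\omega)\to2Z_*\Delta_*. \tag{19}$$

Combining this with $\rho_0>0$ above the gap and with $M\lesssim1$, we also have

$$\rho(\pm\omega)\gtrsim\min\{1,\sqrt{\omega-\Delta_T}\},\qquad\omega\ge\Delta_T+T. \tag{20}$$

The clean Green function has its pole where $uv=\epsilon_k^2$, and near the edge $uv$ has slope $2Z_*^2\Delta_*$. We therefore define the inelastic inverse lifetime by

$$\Gamma(\omega)=\frac{{\rm Im}\,[u(\omega)v(\omega)]}{Z_*^2\Delta_*},\qquad\Gamma\equiv\Gamma(\Delta_T). \tag{21}$$

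Near the edge, this differs from the clean limit expression used by MC only by a factor which tends to a constant.

For an acoustic spectrum, put $\omega=\Delta_T+Tx$ and $\omega'=\omega\pm\nu=\Delta_T+Tx'$ in Eq. (3). For $x'>0$, Eq. (19) gives

$$T^{-1/2}\rho(\omega')\to\sqrt{x'/2\Delta_*},\qquad T^{1/2}\rho(-\omega')\to\sqrt{2\Delta_*/x'} .$$

Both limits are zero for $x'<0$.

For $\omega'>E_T$, Eqs. (9) and (19) allow the limit to be taken under the integral. The range $0<\omega'<E_T$ is negligible by Eq. (18) and the identity $\rho(\omega')=|u/v|\rho(-\omega')$. Recombination is $O(e^{-\kappa E_T/T})$, again by Eq. (18). Thus, uniformly for bounded $x$,

$$\Gamma(\Delta_T+Tx)=\frac{2\pi b\,T^{p+3/2}}{Z_*\sqrt{2\Delta_*}}\,[G_p(x)+o(1)],\qquad G_p(x)=\int_0^\infty\frac{dx'}{\sqrt{x'}}\,\frac{(x+x')\,|x-x'|^p}{|e^{x'-x}-1|}. \tag{22}$$

At $x=0$ and $p=2$ this is the law of Kaplan *et al.* (1976), with exact renormalization constants.

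For an optic spectrum, the weight $AN/S$ concentrates at $\Omega_0$. As $T\to0$ and $\omega\to\Delta$, the absorption term in Eq. (3) is therefore $\simeq\pi\rho_0(\pm(\Delta+\Omega_0))S$. Emission is impossible, and recombination through phonons above $\Delta+\Omega_0$ is $o(S)$.

There remains recombination with subgap states at energies $\omega'\in[\Omega_0-\omega,\Delta-\delta]$, for some fixed $\delta>0$. There $g\lesssim Y$ by Eq. (7). Equation (5) then bounds this contribution by a constant times

$$\int d\nu\,A(\nu)N(\nu)\left[\int_0^{\omega+\nu-\Omega_0}g(\omega'')\,d\omega''+e^{-(\Omega_0-\omega)/T}\right].$$

This is $o(S)$, because $\int_0^\Delta g_0=0$. Hence, for bounded $x$,

$$\Gamma(\Delta_T+Tx)\simeq\Gamma\simeq\frac{2\pi}{Z_*}\,\rho_0(\Delta+\Omega_0)\,S. \tag{23}$$

For both classes, $y(\omega)\asymp\Gamma$ within any fixed multiple of $T$ from the edge. Keeping only absorption with $\nu\ge3T$ in Eq. (3), and using Eq. (20), we also find

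$$y(\pm\omega)\gtrsim\Gamma\qquad\text{for all }\omega\ge E_T. \tag{24}$$

Finally, $\Delta_T-\Delta=o(T)$ for an optic spectrum. Indeed, at $\omega=\Delta$ the integral term of Eq. (2) is exponentially small. By Eqs. (13) and (15), so is the error in replacing $h$ by $h_0$ in the sum. The summand is then analytic in a strip, so the sum differs exponentially little from its $T=0$ integral. Thus $u(\Delta)$ is exponentially small, and the claim follows from Eq. (19).

## III. THE OPTICAL CONDUCTIVITY

### A. The Two-Fluid Scattering Rate at Low Temperature

Let $\sigma$ be the zero frequency limit of the absorptive conductivity, in units of $ne^2/m$, with the condensate delta function excluded. Put $Q=\tilde\omega/\varepsilon$ and $P=\phi/\varepsilon$. The Kubo formula (Nam 1967; Lee *et al.* 1989) gives

$$\sigma=2\int_0^\infty\Big(-\frac{\partial f}{\partial\omega}\Big)K\,d\omega,\qquad K=\frac{1+|Q|^2+|P|^2}{4\,{\rm Im}\,\tilde\varepsilon}-\frac12\,{\rm Im}\frac{P^2}{\tilde\varepsilon}. \tag{25}$$

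The two terms nearly cancel inside the gap. If $\chi$ is the phase of $\tilde\varepsilon$, the identity $Q^2-P^2=1$ turns them into a sum of squares:

$$K=\frac{g^2+[{\rm Im}(Pe^{-i\chi})]^2}{2\,{\rm Im}\,\tilde\varepsilon}.$$

We have $|{\rm Re}\,P|\le g$ because $\rho\ge0$. Since $|\cos\chi|\le\cos[(\alpha-\beta)/2]$, Eq. (6) also gives $|P\cos\chi|\le g$. The second identity in Eq. (6) bounds ${\rm Im}\,\varepsilon$ from below. Altogether,

$$\frac{g^2}{2\,{\rm Im}\,\varepsilon+1/\tau}\le K\le\frac{5g^2}{2\,{\rm Im}\,\varepsilon+1/\tau},\qquad{\rm Im}\,\varepsilon\ge g\min_\pm y(\pm\omega). \tag{26}$$

On $[0,E_T]$ we have ${\rm Im}\,\varepsilon\ge|\varepsilon|/\sqrt2\gtrsim\sqrt T$. Since $2\kappa>1$, Eq. (18) shows that the subgap states contribute only $O(T^{-1/2}e^{-\Delta_T/T})$ to $\sigma$. This holds for every spectrum and every $\tau$, and is negligible in all that follows.

Consider first the clean limit, for an acoustic or optic spectrum. At $\omega=\Delta_T+Tx$ with $x>0$, the phases $\alpha$ and $\beta$ tend to zero. Equations (6) and (19) give

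$$g\simeq\sqrt{\Delta_*/2Tx},\qquad K\simeq\frac{g}{Z_*\Gamma(\omega)} .$$

For all $\omega\ge E_T$, Eqs. (24) and (26) give $K\lesssim g/\Gamma$. By Eq. (9), $\sqrt T\,g$ is uniformly integrable on unit intervals of $x$, and it tends to zero for $x<0$. We may therefore take the limit under the integral:

$$\sigma\simeq\frac1{Z_*}\sqrt{\frac{2\pi\Delta_*}T}\;e^{-\Delta_T/T}\int_0^\infty\frac{e^{-x}\,dx}{\sqrt{\pi x}\;\Gamma(\Delta_T+Tx)}. \tag{27}$$

Here $\Gamma(\Delta_T+Tx)$ stands for its limiting form, Eq. (22) or (23).

Now fix $1/\tau>0$, and put $\zeta=\Gamma\ln^2(1/\Gamma)$ and $t=\omega-\Delta_T$. There are four ranges above $E_T$:

- For $\zeta<t<T$, Eq. (17) gives $u\simeq Z_*t$, while $\tilde\varepsilon\to i/2\tau$. Hence $K\simeq\tau\Delta_*/t$.
- For $t<-\zeta$ we have $\alpha\to\pi$, so $K=o(1/|t|)$.
- For $|t|<\zeta$ we have $K\lesssim1/|u|$ and $|u|\gtrsim\Gamma$. Equation (8) bounds $\int K\,d\omega$ by $C\ln(\zeta/\Gamma)$.
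- For $t>T$ we have $K\lesssim1/T$.

The first range dominates, and

$$\sigma\simeq\frac{2\tau\Delta_*}T\,e^{-\Delta_T/T}\ln\frac T\Gamma. \tag{28}$$

This is the logarithm of Fibich (1965) and Boyack *et al.* (2023), here with its exact coefficient and for any impurity concentration.

The other ingredient is the superfluid density, which is proportional to the inverse square of the penetration depth (Nam 1967):

$$n_s(T)=2\pi T\sum_{\omega_n>0}\frac{c_n^2}{R_n+1/2\tau}. \tag{29}$$

With $W=n_s(0)-n_s(T)$, the two-fluid rate is $1/\tau_{\rm tf}=W/\sigma$. Apart from a constant normalization, this is the definition used by MC.

Let $F=-iP_0^2/\tilde\varepsilon_0$, which on the imaginary axis is the zero temperature summand in Eq. (29). Equation (15) and the Cauchy–Schwarz inequality give

$$W=W_{\rm qp}+2\pi S\,[J+o(1)]+O(\|r\|),\qquad J=\int_0^\infty\frac{c_0(\omega)^2\,d\omega}{[R_0(\omega)+1/2\tau]^2}>0. \tag{30}$$

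Here $c_0$ and $R_0$ are the zero temperature functions on the imaginary axis, and $W_{\rm qp}$ is the integral of $F$ minus its Matsubara sum. Poisson summation, followed by a deformation of the contour, gives

$$W_{\rm qp}=-i\int_{\mathcal C}F(z)f(z)\,dz .$$

The contour $\mathcal C$ is $z=z_0+|t|+it$, $-\infty<t<\infty$, for any $0<z_0<\Delta$.

For an acoustic spectrum, the choice $z_0=\Delta/2$ shows that $W_{\rm qp}$ is exponentially small. Also $S\simeq bT^{p+1}\int_0^\infty x^p\,dx/(e^x-1)$, while $\|r\|\lesssim T^{p+3}$. Hence $W\simeq2\pi JS$. With $I_p=\int_0^\infty e^{-x}\,dx/[\sqrt x\,G_p(x)]$, Eqs. (27) and (28) yield

$$\frac1{\tau_{\rm tf}}\simeq\begin{cases}\dfrac{2\pi^2bJ}{\Delta_*I_p}\,S\,T^{p+2}\,e^{\Delta_T/T},&1/\tau=0,\\[3mm]\dfrac{\pi J}{\tau\Delta_*}\,\dfrac{S\,T}{\ln(T/\Gamma)}\,e^{\Delta_T/T},&1/\tau>0.\end{cases} \tag{31}$$

For the clean Debye model, $1/\tau_{\rm tf}$ thus diverges as $T^7e^{\Delta_T/T}$ while $\Gamma$ vanishes. Agreement between the two rates can only hold at intermediate temperatures.

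The reason is visible in Eq. (15). Thermal phonons act on the condensate like impurities with scattering rate $4\pi S$. They reduce $n_s$ by a power of $T$, but the number of carriers available at low frequency remains exponentially small.

For an optic spectrum, both $S$ and $\|r\|$ are $o(e^{-\Delta/T})$, and $u_0$ is analytic at $\Delta$. Near that point, $F\simeq\sqrt{\Delta_*/8}\,Z_*^{-1}(\Delta-z)^{-3/2}$ in the clean limit, and $F\simeq\tau\Delta_*/(\Delta-z)$ otherwise. Taking $z_0=\Delta-T$ and using Hankel's integral for the gamma function, we get

$$W\simeq\begin{cases}Z_*^{-1}\sqrt{2\pi\Delta_*/T}\;e^{-\Delta/T},&1/\tau=0,\\[1mm]2\pi\tau\Delta_*\,e^{-\Delta/T},&1/\tau>0.\end{cases} \tag{32}$$

Since $\Delta_T-\Delta=o(T)$, the exponentials and all renormalization constants cancel in $W/\sigma$:

$$\frac1{\tau_{\rm tf}}\simeq\begin{cases}\Gamma,&1/\tau=0,\\[1mm]\dfrac{\pi T}{\ln(T/\Gamma)}\simeq\dfrac{\pi T^2}{\Omega_0},&1/\tau>0.\end{cases} \tag{33}$$

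In the clean limit the two-fluid prescription is asymptotically exact. With impurities it returns a $T^2$ law whose coefficient depends on neither the coupling strength nor the impurity concentration, although the true inelastic rate is activated. Such a law could be mistaken for electron-electron scattering.

### B. Fate of the Low Temperature Conductivity Peak

We now allow any spectrum satisfying the assumptions of Sec. II. Let $\Omega(x)$ be the lowest frequency above $x$ at which $A$ has weight, with $\Omega(x)=\infty$ if there is none. We show that in the clean limit

$$\lim_{T\to0}T\ln\sigma=B\equiv\sup_{E\ge\Delta}\,[a(E)-E],\qquad a(E)=\min\{\Omega_0,\ \Omega(E+\Delta)-E\}. \tag{34}$$

The two entries in $a(E)$ are the energies of the cheapest thermal phonon and of the cheapest recombination partner. Note that $B\ge-\Delta$, so the subgap contribution does not affect the result.

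For the upper bound, fix a small $\eta>0$ and let $E=\Delta+j\eta$ with $j\ge1$. For $\omega\ge E_T$ in $[E-2\eta,E-\eta]$, keep only two contributions to Eq. (3): absorption just above $\Omega_0$, and recombination just above $\Omega(E+\Delta)$. By Eq. (20),

$$y(\pm\omega)\gtrsim e^{-[a(E)+3\eta]/T}.$$

Equations (9) and (26) then bound the contribution of this interval to $\sigma$ by $CT^{-1}e^{(B+5\eta)/T}$. Finitely many intervals reach $\Delta+\Omega_0$. Beyond that energy, absorption alone bounds the contribution by $CT^{-1}e^{(\eta-\Delta)/T}$. Hence $\limsup T\ln\sigma\le B$.

For the lower bound, take $\omega\in[E+\eta,E+2\eta]$ with $E\ge\Delta$. There $g$, $|u|$ and $|v|$ are all $\asymp1$, so Eqs. (6) and (26) give $K\gtrsim1/Y$. We bound $Y$ from above in three cases.

- If $\Omega_0=0$, then $B=-\Delta$, and $Y\lesssim1$ at $E=\Delta$ suffices.
- If $0<\Omega_0\le\Delta$, then $B=\Omega_0-\Delta$. Take $E=\Delta$ and $3\eta<\Omega_0$. Every emission process now ends in the gap, and Eq. (18) gives $Y\lesssim e^{-(\kappa\Omega_0-3\eta)/T}$. Here $\kappa$ may be taken arbitrarily close to 1.
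- If $\Omega_0>\Delta$, then $a(\Delta)\ge\Delta$, so only $E<\Omega_0$ matters. For small $\eta$ there is no emission, and absorption is $O(S)$. By Eqs. (5) and (18), recombination with states below $E_T$ is $O(T^{-3/2}S)$. Recombination with states above $E_T$ requires $\nu\ge\Omega(E+\Delta)$. Hence $Y\lesssim e^{-[a(E)-3\eta]/T}$.

Letting $\eta\to0$ completes the proof of Eq. (34).

The clean conductivity therefore vanishes exponentially whenever $\Omega_0<\Delta$. It diverges exponentially whenever $\Omega_0>\Delta$ and $2\Delta$ lies outside the support of the spectrum. For the optic class, $B=\Omega_0-\Delta$.

The dominant carriers need not be at the gap edge. For a single band $[\Omega_0,\Omega_1]$ above $2\Delta$, Eq. (34) gives

$$B=\max\{\Omega_0-2\Delta,\ \Delta-(\Omega_1-\Omega_0)\}.$$

The second entry comes from quasiparticles just above $\Omega_1-\Delta$, which are too energetic to recombine by emitting one phonon.

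Impurities restore a peak. For an optic spectrum, Eqs. (24) and (26) give $K\lesssim\min\{g/\Gamma,\tau g^2\}$ above $E_T$. By Eq. (8), the integral of $g^2$ over any unit interval there is $O(1/T)$. On $[\Delta+\eta,\Delta+2\eta]$ we have $K\gtrsim1/(Y+1/\tau)$. Thus, uniformly for $\tau\ge1$,

$$T\ln\sigma=-\Delta+\min\{\Omega_0,\ T\ln\tau\}+o(1). \tag{35}$$

As $\tau\to\infty$, the low temperature maximum lies at $T\simeq\Omega_0/\ln\tau$ and has height $\tau^{1-\Delta/\Omega_0+o(1)}$.

MC used a negative $\mu^*$. Such a term only adds a bounded real constant to the right side of Eq. (2), and leaves Eqs. (3)–(9) unchanged. In deriving Eqs. (22), (23), (27), (28), (34) and (35), we used the Matsubara equations only to establish convergence to a zero temperature solution with $\phi_0(0)>0$. Those results therefore hold for any $\mu^*$ for which this convergence takes place.

The triangular spectrum of MC runs from 34.8 to 35.5 meV, and their reported gap is near 20 meV. It belongs to the optic class, with $B\approx15$ meV. The rise they observed is thus a true divergence of the clean model, and the expected turnover does not occur.

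## IV. SUMMARY

We have obtained the low temperature lifetime, conductivity and normal fluid density of an isotropic Eliashberg superconductor, with the subgap states under control. The two-fluid rate is asymptotically equal to the inverse lifetime for a clean optic spectrum. It becomes $\pi T^2/\Omega_0$ once impurities are added. It diverges exponentially for every acoustic spectrum, clean or not. Qualitative agreement between the two rates is therefore not a general property of the theory. Equation (34) gives the exponential rate of the clean conductivity for a general spectrum, and answers the question left open by MC.

These are asymptotic statements at zero frequency, and we have not determined the temperatures at which they set in. The results for $\tau_{\rm tf}$ were derived for $\mu^*=0$. Momentum dependent scattering and electron-electron collisions lie outside the model.
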